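\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\def\uu{\mathbf u}\def\vv{\mathbf v}\def\zz{\mathbf z}\def\cc{\mathbf c}
\def\CR{\mathrm E}\def\RT{\mathrm{RT}}\def\eng{\underline 5}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On minimal critical exponent of 2-balanced and symmetric sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Dejean's theorem, the minimal critical exponent of a sequence over $d\ge5$ letters is $\frac d{d-1}$. Balanced sequences do not reach this value. Dvo\v r\'akov\'a, Pelantov\'a, Opo\v censk\'a and Shur asked for the minimum among 2-balanced sequences and among symmetric sequences. We prove that Dejean's bound is attained by a 2-balanced sequence for every $d\ge9$, and by a symmetric sequence for every $d\ge2$. For large $d$ it is attained even when each letter stays within distance 2 of an arithmetic progression. For $d\ge27$ it is attained by a sequence that is both symmetric and 3-balanced, and here 3 cannot be replaced by 2. As a by-product we obtain a short computer-free proof of Dejean's theorem for all $d\ge9$.
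\end{abstract}

\section{Introduction}

The critical exponent of a sequence measures the strongest repetition it contains. Thue \cite{Thue} found that its least value over two letters is 2. Dejean \cite{Dej} determined the least value $\RT(d)$ for $d=3$ and predicted all the others:
\[
\RT(2)=2,\qquad \RT(3)=\tfrac74,\qquad \RT(4)=\tfrac75,\qquad \RT(d)=\tfrac d{d-1}\ \text{ for } d\ge5 .
\]
The proof took almost forty years \cite{Pan,Mou,MoCu,Car,CuRa09,CuRa,Rao}. Carpi's construction covers $d\ge27$, and the cases $5\le d\le26$ were settled by computer. A sequence with critical exponent $\RT(d)$ is called a \emph{threshold sequence}. Later strengthenings of the theorem concern, for example, the number of threshold words and their circular variants \cite{CMR,Tun}.

The same minimization problem has been studied within Sturmian \cite{CaLu}, episturmian \cite{DvPe} and rich \cite{CMP} sequences. For balanced sequences it was posed by Rampersad, Shallit and Vandomme \cite{RSV}. Dvo\v r\'akov\'a, Pelantov\'a, Opo\v censk\'a and Shur \cite{DPOS} proved the lower bound $\frac{d-1}{d-2}$ for $d\ge11$ and showed that it is sharp for even $d$. So perfect balance is incompatible with Dejean's bound. They then asked what happens for 2-balanced sequences (their question Q1) and for symmetric sequences (their question Q2). They noted that the Thue--Morse sequence settles both questions for $d=2$ and that the Arshon sequence settles Q2 for $d=3$. We know of no answer for a larger alphabet.

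In this paper we prove the following.
\begin{itemize}
\item For every $d\ge9$ there is a 2-balanced threshold sequence (Theorem~\ref{t:bal}). This answers Q1 except for $4\le d\le8$.
\item For all large $d$, the alphabet can be split into groups of at most five letters so that some threshold sequence lists the groups cyclically, changing only the order inside each group (Theorem~\ref{t:five}). Groups of four letters never suffice (Proposition~\ref{p:four}).
\item For every $d\ge2$ there is a symmetric threshold sequence (Theorem~\ref{t:sym}). This answers Q2. For $d\ge27$ the sequence can be taken 3-balanced, but not 2-balanced (Theorem~\ref{t:lower}).
\end{itemize}
The symmetric case with $d\le26$ relies on the published constructions. All other existence proofs are self-contained and do not use Dejean's theorem.

We work with the cylindric representation of Shur and Gorbunova \cite{ShGo}, which gave the lower bound in \cite{DPOS}. We cut the cylinder into strips. Most strips follow the periodic pattern that bell ringers call plain hunting. Strips of width five have some freedom, and we show that no use of this freedom creates a short forbidden repetition. Long repetitions are excluded by a potential argument of the kind introduced by Erd\H os and Selfridge \cite{ErSe} and applied to words by Miller \cite{Mil}.

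\section{Preliminaries}

The alphabet has $d$ letters, and sequences $\uu=u_0u_1\cdots$ are infinite. The \emph{exponent} of a non-empty word is its length divided by its least period. The \emph{critical exponent} $\CR(\uu)$ is the supremum of the exponents of the factors of $\uu$. A sequence is \emph{$k$-balanced} if the numbers of occurrences of any letter in any two factors of equal length differ by at most $k$. It is \emph{symmetric} if its set of factors is invariant under all permutations of the alphabet.

A \emph{repeat} is a pair of occurrences $i<j$ of a non-empty factor $w$. We call them the two \emph{copies} of $w$, and we call $P=j-i$ the \emph{distance}. The repeat is \emph{forbidden} if $(d-1)|w|>P$. For $d\ge5$, the threshold sequences are exactly the sequences without forbidden repeats.

\subsection{Sequences made of rows}

A \emph{row} is a word containing each letter exactly once. Its \emph{places} are numbered $1,\dots,d$. A \emph{move} exchanges the letters in some disjoint pairs of adjacent places. We construct sequences as concatenations of rows $0,1,2,\dots$, where the move at \emph{time} $t$ turns row $t$ into row $t+1$. A position $i$ is \emph{fixed} if $u_i=u_{i+d}$.

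A repeat has \emph{lag} $m$ if its copies start in rows $t$ and $t+m$. A letter travels at most one place per move, so $P\ge m(d-1)$. Hence
\begin{equation}\label{e:lag}
\text{a forbidden repeat with lag $m$ satisfies } |w|>m .
\end{equation}

\begin{lemma}\label{l:bal}
Every concatenation of rows is 3-balanced. If each letter stays within $b$ consecutive places and $2b\le d+3$, then it is 2-balanced.
\end{lemma}
\begin{proof}
A factor with at most $k$ occurrences of a letter has length at most $(k+1)d+b-2$. A factor with at least $k+c+1$ occurrences has length at least $(k+c)d-b+2$. If the two lengths are equal, then $(c-1)d\le2b-4$. Take $c=2$ for the second statement, and $c=3$, $b=d$ for the first.
\end{proof}

\subsection{A guessing game}

A \emph{guesser} is a map $g:\{0,1\}^*\to\{0,1\}$. It is \emph{right} at position $n$ of a binary sequence $\zz$ if $z_n=g(z_0\cdots z_{n-1})$. Put $\varphi=\frac{\sqrt5-1}2$. We shall use the identities
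\begin{equation}\label{e:phi}
\sum_{i\ge1}\varphi^{2i+1}=\sum_{i\ge1}\varphi^{i+3}=\varphi^4+\sum_{i\ge1}\varphi^{i+4}=\varphi^2=2-\varphi^{-1}.
\end{equation}

\begin{lemma}\label{l:guess}
Let $g_1,g_2,\dots$ be guessers, and let $\ell_1,\ell_2,\dots$ be positive integers with $\sum\varphi^{\ell_i}\le\varphi^2$. There is a binary sequence on which no $g_i$ is right $\ell_i$ times in a row.
\end{lemma}
\begin{proof}
For a word $y$, let $\rho_i$ be the length of the final run of right guesses of $g_i$, and put $\Phi(y)=\sum_i\varphi^{\ell_i-\rho_i}$. The empty word has $\Phi<1$. If $\Phi(y)<1$, then
\[
\Phi(y0)+\Phi(y1)=\varphi^{-1}\Phi(y)+\sum\varphi^{\ell_i}<2 .
\]
So $y$ has a one-letter extension with $\Phi<1$. Finally, $\Phi<1$ implies $\rho_i<\ell_i$ for all $i$.
\end{proof}

\section{Lower Bounds on Critical Exponent}

We first establish the limits of our constructions. If $d\ge5$ and $\CR(\uu)<\frac{d-1}{d-2}$, then any $d-1$ consecutive letters of $\uu$ are distinct, and each letter recurs with gaps $d-1$, $d$ or $d+1$; see \cite[Section~3]{DPOS}.

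\begin{proposition}\label{p:four}
Let $d\ge5$, and split the places into intervals of size at most four. A concatenation of rows in which each letter stays in one interval is not a threshold sequence.
\end{proposition}
\begin{proof}
Suppose it is. By the property just recalled, consecutive rows differ by moves. No move fixes two adjacent places, as this gives a forbidden repeat. So an interval of size at most 2 has one possible move, and an interval of size 3 or 4 has two. These two must alternate, since a repeat of length 3 at distance $2d$ is forbidden. Hence the sequence is periodic, a contradiction.
\end{proof}

\begin{theorem}\label{t:lower}
For $d\ge20$, every symmetric 2-balanced sequence $\uu$ has $\CR(\uu)\ge\frac{d-1}{d-2}$.
\end{theorem}
\begin{proof}
Assume the contrary. For $k\ge1$, a \emph{$k$-span} is the distance from an occurrence of a letter to its $k$-th next occurrence. A $k$-span $D$ and a $(k+1)$-span $D'$, of any letters, satisfy $D\le D'+1$. Otherwise, by symmetry, some letter would occur at most $k-1$ times in one factor of length $D'+1$ and $k+2$ times in another.

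A \emph{window} is an occurrence of a factor consisting of $d$ distinct letters. Windows exist, since $\uu$ does not have period $d-1$. Moreover, $\uu$ is recurrent. Indeed, if $w$ is a prefix and the transposition $\tau$ moves $u_0$, then $\uu$ has a factor $x\tau(w)$ with $x$ non-empty, and hence the factor $\tau(x)w$. So we can choose disjoint windows showing all $d!$ orders of the letters.

For a window $F$ and a letter $a$, put $y_a(F)=p-dn$, where $p$ is the position in $\uu$ of the letter $a$ of $F$, and $n$ is the number of earlier $a$'s. We claim that $y_a-y_b$ varies by at most $d+3$ over the chosen windows. From one window to a later one it increases by
\[
Q=D_a-D_b+dj ,
\]
where $D_a$ is a $k$-span, $D_b$ is a $(k+j)$-span, and $|D_a-D_b|\le2(d-1)$. If $j<0$, then $Q\le d-2$. If $j=0$, extending $D_b$ by one gap gives $Q\le d+2$. If $j>0$, then $D_b\ge D_a-1+(j-1)(d-1)$, so $j\le3$ and $Q\le d+j$. Exchanging $a$ and $b$ completes the proof of the claim.

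Fix three letters $a,b,c$, and let $X=y_a-y_b$ and $Y=y_b-y_c$ have minima $x_0$ and $y_0$. Modulo $d$, the pair $(X,Y)$ takes every value $(x,y)$ with $x,y,x+y\not\equiv0$. An integer in $[x_0+4,x_0+d-1]$ is the only member of its residue class in $[x_0,x_0+d+3]$, and likewise for $y_0$. So every integer pair in
\[
[x_0+4,x_0+d-1]\times[y_0+4,y_0+d-1]
\]
with $x,y,x+y\not\equiv0$ is attained. One such pair has sum at most $x_0+y_0+11$, and another has sum at least $x_0+y_0+2d-5$. As $X+Y=y_a-y_c$, the claim gives $2d-16\le d+3$, that is, $d\le19$.
\end{proof}

\section{2-Balanced Sequences Reaching Dejean's Bound}

\begin{theorem}\label{t:bal}
For every $d\ge9$ there is a 2-balanced $d$-ary sequence with critical exponent $\frac d{d-1}$.
\end{theorem}

We begin with the tools used for all alphabets. A \emph{layout} splits the places into at least two intervals, called \emph{blocks}. In this section every move preserves the blocks. The content of a block in one row is a \emph{cell}. The boundary between two consecutive cells of the sequence is a \emph{wall}. This includes the boundary between two rows.

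A block has two \emph{standard moves}, $(1\,2)(3\,4)\cdots$ and $(2\,3)(4\,5)\cdots$. We use two kinds of blocks. A \emph{wheel} has size $n\ge3$ and alternates its standard moves. An \emph{engine} has size 5 and uses the moves
\[
A:12345\mapsto13254,\qquad B:12345\mapsto21354,\qquad C:12345\mapsto21435,
\]
never the same one twice in a row. The moves $A$ and $C$ are standard. In layouts we write $\eng$ for an engine and $n$ for a wheel of size $n$.

A sequence is \emph{admissible} if no wall separates two engines and no two consecutive positions are both fixed.

Suppose that the number of blocks of even size is odd. Assign standard moves to the successive cells so that a cell has its first place fixed exactly when the preceding cell does not have its last place fixed. The kind of move then changes exactly after the cells of even size, so each block alternates its standard moves. The move $B$ fixes only the middle place. Hence, \emph{if no wall separates two engines, replacing any non-consecutive moves of each engine by $B$ gives an admissible sequence}. Except for $d=10$, we always start from these standard moves. The first block is an engine, and its standard move at even times is $A$.

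Number the rows so that a given wheel makes the move $(1\,2)(3\,4)\cdots$ at time 0. By induction, its letters can be named by the elements of $\mathbb Z_n$ so that its cells are
\begin{equation}\label{e:wheel}
\begin{array}{ll}
s,\ s+1,\ s-1,\ s+2,\ s-2,\ \dots&\text{in row }2s,\\
s+1,\ s,\ s+2,\ s-1,\ s+3,\ \dots&\text{in row }2s+1.
\end{array}
\end{equation}

\begin{lemma}\label{l:wheel}
Consider two cells of a wheel of size $n$ that are $m\ge1$ rows apart.
\begin{enumerate}
\item If $m$ is even and $2n\nmid m$, they differ in every place.
\item If $m$ is odd, they have no common prefix or suffix of length 2.
\item If they have a common factor of length 3, it occupies the same places in both, and $2n\mid m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For even $m$, the second cell is obtained by adding $m/2$ to all letters of the first. This gives Item~1.

For odd $m$, the sum of the two letters in a place does not depend on the place. So letters $a,b$ on which the cells agree satisfy $2a=2b$. The first two letters of a cell differ by $\pm1$, and so do the last two. This gives Item~2.

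If $abc$ starts at place $k$ in row $t$, then $c-a=(-1)^{t+k}$ and $a-b=(-1)^{t+k}k$. Thus $abc$ determines $k$ and the parity of $t$, and Item~3 follows from Item~1.
\end{proof}

\begin{lemma}\label{l:engine}
Consider two cells of an engine that are $m\ge1$ rows apart.
\begin{enumerate}
\item If they agree in three places, they are equal.
\item If $m\le5$, they are distinct.
\item Their common factors have length at most $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 holds because $A,B,C$ are even permutations.

Applied from left to right, $AB,BA,BC,CB,AC,CA$ turn $12345$ into
\[
31245,\quad23145,\quad12534,\quad12453,\quad31524,\quad24153 .
\]
These permutations are distinct and have order 3 or 5, while the moves are involutions. This gives Item~2 for $m\le4$. Consider a trivial product of five moves. If its first and last moves are equal, we get a trivial product of three moves. Otherwise it is a cyclic shift of some $zxyxy$, which is impossible because $(xy)^2$ is not an involution.

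For $m=1,2$, Item~3 is read from the displayed words. For $m=3$, a common factor of length 4 would force the fifth letter either to stay in place, contrary to Item~2, or to travel four places in three moves. For $m=4$ use Item~2. For $m\ge5$ there is nothing to prove.
\end{proof}

The next proposition is the key to all our constructions.

\begin{proposition}\label{p:short}
In an admissible sequence, every forbidden repeat $w$ has even lag $m$ and distance $md$. It crosses a wall, and $2n\mid m$ for the size $n$ of each wheel that it meets.
\end{proposition}
\begin{proof}
Recall that $|w|>m$. Suppose that $w$ lies inside a cell. By Lemma~\ref{l:engine}, the block is a wheel. If $|w|\ge3$, then $m\ge2n>|w|$ by Lemma~\ref{l:wheel}. If $|w|=2$, then $m=1$ and two consecutive positions are fixed. Both cases are impossible.

So $w$ contains consecutive letters from different blocks. These letters identify the wall between them, and therefore $P=md$. By admissibility, $m\ne1$.

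Let $m\ge3$ be odd. By Lemma~\ref{l:wheel}, $w$ has at most one letter in any cell of a wheel, and such a letter is the first or the last letter of $w$. Since engines are not adjacent, the other letters of $w$ lie in one cell of an engine. If there are at most two of them, then $w$ crosses only one wall and $|w|\le3\le m$. Otherwise Lemma~\ref{l:engine} gives $m\ge7\ge|w|$.

Thus $m$ is even, and Item~1 of Lemma~\ref{l:wheel} finishes the proof.
\end{proof}

We say that an engine \emph{returns} in row $t$ with lag $m$ if its cells in rows $t$ and $t+m$ are equal.

\begin{lemma}\label{l:return}
If an admissible sequence has a forbidden repeat with lag $m$, then each engine returns with lag $m$ in $\lfloor m/(d-1)\rfloor$ consecutive rows.
\end{lemma}
\begin{proof}
Put $r=\lfloor m/(d-1)\rfloor$. Then $|w|>md/(d-1)\ge rd$. So $w$ covers the middle places of $r$ consecutive cells of the engine, and at least three places of each of them. Apply Item~1 of Lemma~\ref{l:engine}.
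\end{proof}

Throughout, $\Lambda$ denotes the least common multiple of the numbers $2n$ over all wheels of the layout.

\subsection{Sequences over $d$ letters with $d=14$ or $d\ge16$}\label{s:main}

An engine is \emph{free} if every second move is standard and each remaining move is either standard or $B$, at our choice. Up to mirror image, it performs \emph{steps} $0=AC$ and $1=BC$, directed by a binary sequence $\zz$. A binary word is \emph{neutral} if the product of its steps is trivial. For an even lag, the engine returns just before the move $C$ if and only if it returns just after it.

The words $000,001,\dots,111$ turn $12345$ into
\begin{equation}\label{e:eight}
45231,\ \ 53241,\ \ 43215,\ \ 31245,\ \ 45312,\ \ 51342,\ \ 41325,\ \ 12345 .
\end{equation}
Only $24153$ and $12453$ are turned into $12345$ by one step. Neither is in this list, so \emph{a free engine never returns with lag 8}.

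\begin{lemma}\label{l:ahead}
For each $N\ge3$ there is a guesser with the following property. Whenever $s\ge1$ factors of $\zz$ of length $N$ starting at consecutive positions are neutral, it is right $s+2$ times in a row.
\end{lemma}
\begin{proof}
Let $q_n$ be the cell after $n$ steps. For $n\ge N-3$, the cells $q_n$ and $q_{n+3-N}$ are determined by $z_0\cdots z_{n-1}$. The words \eqref{e:eight} are distinct, so at most one word of three steps leads from $q_n$ to $q_{n+3-N}$. If it exists, guess its first letter. In all other cases guess 0.

Suppose that $q_k=q_{k-N}$ for some $k\in\{n+1,n+2,n+3\}$. The actual steps from $q_n$ to $q_k$, followed by those from $q_{k-N}$ to $q_{n+3-N}$, form such a word. So the guess at $n$ is right. Finally, $s$ consecutive values of $k$ give $s+2$ consecutive values of $n$.
\end{proof}

We use the following layouts:
\[
\begin{array}{c|c|c|c|c}
d=2n+6,\ n\ge4&d=17&d=19&d=21&d=2n+9,\ n\ge7\\\hline
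(\eng,n,n+1)&(\eng,4,3,5)&(\eng,4,3,7)&(\eng,5,3,8)&(\eng,n,3,n+1)
\end{array}
\]
Each has exactly one block of even size and satisfies $\Lambda\ge3(d-1)$. We call the two wheels of size at least 4 \emph{large}. Their sizes are coprime.

\begin{proposition}\label{p:lambda}
For these layouts with a free engine, and for any $\zz$, the lag of every forbidden repeat is a multiple of $\Lambda$.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:short}, it suffices to show that $w$ meets all wheels. If it does not, then $|w|<d$. As $w$ crosses a wall, it meets a large wheel, say of size $n$. If it also meets the other one, of size $n'$, then $m\ge2nn'>d$, contrary to \eqref{e:lag}. So it does not.

If $w$ meets the wheel of size 3, then $n\ne6$, and so $|w|\le n+8\le\lcm(6,2n)\le m$. This is impossible too. Hence $2n\le m<|w|\le n+5$. This forces $n=4$, $m=8$ and $|w|=9$, so the engine returns with lag 8, a contradiction.
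\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bal} for $d=14$ and $d\ge16$]
Let $g_i$ be the guesser of Lemma~\ref{l:ahead} for $N=i\Lambda/2$, and let $\ell_i=i+3$. Direct the engine by the sequence $\zz$ given by Lemma~\ref{l:guess} and \eqref{e:phi}.

A forbidden repeat would have lag $i\Lambda$ for some $i\ge1$. By Lemma~\ref{l:return}, the engine would return with this lag in $3i\ge2i+1$ consecutive rows. This gives $i+1$ neutral factors of length $N$ at consecutive positions of $\zz$. Then $g_i$ is right $i+3$ times in a row, which is impossible. The sequence is 2-balanced by Lemma~\ref{l:bal}.
\end{proof}

\subsection{Sequences over 9, 10, 11, 12, 13 and 15 letters}

Here $\Lambda$ is too small for the preceding argument, so we give the engine a long period of its own. All layouts below satisfy the condition of Lemma~\ref{l:bal} for 2-balance.

For $d\ne10$, the moves of the engine form a concatenation of two words $U,V$ of the same length $S$:
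\[
\begin{array}{llll}
\text{Scheme I:}&S=10,&U=ABACABABAC,&V=BCACBCACAC;\\
\text{Scheme II:}&S=14,&U=ACBCABABACACBC,&V=BCACABACACACBC.
\end{array}
\]
Name the letters of the engine by $\mathbb Z_5$. Let $U_t$ and $V_t$ be the cells obtained from $U_0=V_0=01234$ by the first $t$ moves of $U$ and $V$. They are listed in Table~\ref{tab}. Since $U_S=V_S=U_0+1$, the cell in row $kS+t$ is $U_t+k$ or $V_t+k$.

\begin{table}[ht]
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\text{I}}&\multicolumn{2}{c}{\text{II}}\\
t&U_t&V_t&U_t&V_t\\\hline
1&02143&10243&02143&10243\\
2&20134&01423&20413&01423\\
3&21043&04132&02431&04132\\
4&12403&40312&20341&40312\\
5&14230&04321&23014&43021\\
6&41203&40231&32041&34012\\
7&42130&42013&30214&30421
\end{array}
\qquad
\begin{array}{c|c|c}
&\text{I}&\text{II}\\
t&U_t=V_t&U_t=V_t\\\hline
8&24103&03241\\
9&21430&02314\\
10&12340&20134\\
11&&21043\\
12&&12403\\
13&&21430\\
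14&&12340
\end{array}
\]
\caption{Cells of the engine in the two schemes.}\label{tab}
\end{table}

If an entry with index $t'$ equals an entry with index $t$ plus a constant $c$, this pair allows returns only with lags $\pm(t'-t-cS)$ modulo $5S$. Subtracting from each entry its first letter reveals all such pairs with $0\le t<t'<S$ and $t'-t$ even:
\[
\begin{array}{lll}
\text{I:}&V_3=V_1+4,\ \ V_4=V_2+4&\text{lags }\pm12\bmod50,\\
&V_5=U_3+3,\ \ V_6=U_4+3,\ \ V_7=U_5+3&\text{lags }\pm22\bmod50;\\[2pt]
\text{II:}&V_3=V_1+4,\ \ V_4=V_2+4,\ \ V_5=V_3+4&\text{lags }\pm16\bmod70,\\
&V_5=V_1+3,\ \ U_7=U_3+3&\text{lags }\pm32\bmod70,\\
&V_6=U_0+3,\ \ V_7=U_1+3,\ \ U_8=U_2+3&\text{lags }\pm36\bmod70.
\end{array}
\]
Also, $V_t-U_t$ is not constant for $1\le t\le7$. Consequently:
\begin{itemize}
\item[(a)] a return with an even lag not divisible by $5S$ has one of the listed lags, and it happens in at most three consecutive rows.
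\end{itemize}
Put $M=\lcm(\Lambda,5S)$. We choose between $U$ and $V$ by Lemma~\ref{l:guess}, where $g_i$ copies the choice made $iM$ rows earlier and $\ell_i=2i+1$. A return with lag $iM$ in a row $kS+t$ with $1\le t\le7$ means that $g_i$ is right about the corresponding choice. Hence:
\begin{itemize}
\item[(b)] the engine does not return with lag $iM$ in $(2i+1)S-6$ consecutive rows.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:bal} for the remaining $d$]
In each case, suppose that $w$ is a forbidden repeat with lag $m$.
\begin{itemize}
\item $d=9,12,13,15$. Use Scheme I with the layouts $(\eng,4)$, $(\eng,3,4)$, $(\eng,8)$, $(\eng,3,4,3)$. Then $\Lambda=8,24,16,24$, respectively, and $M\ge25(d-1)$.

First we show that $\Lambda\mid m$. For $d=9,13$ this is Proposition~\ref{p:short}. For $d=12,15$, suppose that $w$ meets wheels of only one size $n$. Then $|w|\le11$, so $m=2n\in\{6,8\}$. By (a), the engine does not return with this lag. Thus $|w|\le n+2<m$, a contradiction.

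So $8\mid m$ and $m\ge d-1$, and the engine returns with lag $m$ by Lemma~\ref{l:return}. If $50\nmid m$, then (a) gives $m\ge72$. Lemma~\ref{l:return} then gives at least five consecutive returns, contrary to (a). If $m=iM$, it gives $25i\ge20i+4$ consecutive returns, contrary to (b).

\item $d=11$. Use Scheme II with the layout $(\eng,6)$. Then $12\mid m$ and $M=420$. If $m=iM$, Lemma~\ref{l:return} gives $42i\ge28i+8$ consecutive returns, contrary to (b). Otherwise Lemma~\ref{l:return} and (a) leave only $m=36$, and so $|w|\ge40$.

Up to adding a constant, the three returns covered by $w$ match $V_6,V_7,U_8$ with $U_0+3,U_1+3,U_2+3$. The preceding cells of the engine are $V_5=43021$ and $U_{13}+2=43102$, whose last letters differ. The following ones are $U_9=02314$ and $U_3+3=30214$, whose first letters differ. So $|w|\le3\cdot11+6=39$, a contradiction.

\item $d=10$. Use the layout $(\eng,5)$. The wheel makes the move $C$ at even times and $A$ at odd times. The moves of the engine form a concatenation of the 24-letter words
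\[
W\,ABCB\,W'\,ABABCBCB,\qquad W,W'\in\{(AB)^3,(CB)^3\}.
\]
The engine makes the move $B$ at every odd time, so the sequence is admissible, and $10\mid m$. Its cells in even rows are as follows, with the alternatives for $(CB)^3$ on the last line.
\[
{\footnotesize\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccc}
0&2&4&6&8&10&12&14&16&18&20&22&24\\\hline
01234&20134&12034&01234&20134&20341&32041&03241&20341&32041&03241&03412&03124\\
&01342&01423&&&&20413&20134
\end{array}}
\]
Every 24 rows, the letters are renamed by the cycle $(1\,3\,2)$. Comparing the places of 0 and 4, we see that equal cells in even rows that differ modulo 72 come only from the groups of rows
\[
\{0,6\},\ \{2,8,14\},\ \{10,16\},\ \{12,18\},\ \{14,20,26\},\ \{22,28\}
\]
and their shifts by multiples of 24, taken modulo 72. So if $72\nmid m$, there are two possibilities. Either $m\equiv\pm12\pmod{72}$, hence $m\ge60$, and there are at most 3 consecutive returns. Or $m\equiv\pm6\pmod{72}$, hence $m\ge150$, and there are at most 9. Both contradict Lemma~\ref{l:return}.

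Thus $m=360i$, and there are $40i\ge24i+14$ consecutive returns. Among them are $2i+1$ returns in rows congruent to 2 or 12 modulo 24. So $2i+1$ consecutive choices repeat those made $360i$ rows earlier. We exclude this by making the choices with Lemma~\ref{l:guess} and $\ell_i=2i+1$.\qedhere
\end{itemize}
\end{proof}

\subsection{Sequences with blocks of at most five letters}

\begin{theorem}\label{t:five}
For every $d\ge1023$ there is a threshold sequence made of rows whose blocks have size at most five. In particular, each letter $a$ has a constant $c_a$ such that, for all $n$, the $n$-th occurrence of $a$ is at distance at most 2 from $nd+c_a$.
\end{theorem}
\begin{proof}
Choose $0\le b\le33$ with $d+3b\equiv17\pmod{34}$. Then $d=17k-3b$ with $k$ odd, and $k\ge2b$ because $d\ge31b$. Form the layout from $k-b$ groups $(\eng,4,3,5)$ and $b$ groups $(\eng,4,5)$, no two of the latter being cyclically adjacent. It has $k$ blocks of even size and $k$ engines.

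Number the cells of all engines in their order in the sequence. Allow the move $B$ on the cells with even numbers. As $k$ is odd, each engine is free. Call a cell \emph{chosen} if it results from a move at which we have a choice. We make the choices in the order of the chosen cells, using Lemma~\ref{l:guess} with $\ell_i=2i+1$. The guesser $g_i$ names the choice, if there is one, that makes the new cell equal to the cell $120i$ rows earlier.

Let $w$ be a forbidden repeat with lag $m$. If $w$ meets wheels of only one size $n$, then $n\in\{4,5\}$ and $|w|\le n+5$. This is excluded as in Proposition~\ref{p:lambda}. If $w$ meets exactly the sizes $\{3,4\}$, $\{3,5\}$ or $\{4,5\}$, then $|w|\le12,13,28$ and $m\ge24,30,40$, respectively. This contradicts \eqref{e:lag}.

So $m=120i$. Consecutive chosen cells start at most 34 positions apart, and $|w|>120i\ge34(2i+1)+4$. Hence the second copy of $w$ contains $2i+1$ consecutive chosen cells. The guesser $g_i$ is right on all of them, a contradiction.
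\end{proof}

\section{Symmetric Sequences Reaching Dejean's Bound}

\begin{theorem}\label{t:sym}
For every $d\ge2$ there is a symmetric $d$-ary sequence with critical exponent $\RT(d)$. For $d\ge27$ it can be chosen 3-balanced.
\end{theorem}

\subsection{Sequences over $d$ letters with $d\ge27$}

We take the layout of Section~\ref{s:main} with a free engine. The large wheels now have size at least 9, and $\Lambda\ge6(d-1)$. To obtain symmetry, we occasionally let letters pass through the walls.

For each wall inside a row, fix a large wheel $R$ adjacent to it, and let $L$ be the block on the other side. Suppose that the move at time $t$ fixes the place of $L$ next to the wall. If $L$ is the engine, this happens at all odd times. Let $\alpha$ be the letter in that place in row $t$, and let $\beta,\gamma$ be the first two letters of $R$, counted from the wall. The move exchanges $\beta$ and $\gamma$. A \emph{switch} exchanges $\alpha$ and $\beta$ instead. Its effect is to rename the letters of all later rows by the 3-cycle $\alpha\mapsto\beta\mapsto\gamma\mapsto\alpha$.

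\begin{proposition}\label{p:switch}
Let $\vv$ be obtained by one switch from an admissible sequence $\uu$ with this layout. Every forbidden repeat of $\vv$ is, at the same positions, a repeat of $\uu$.
\end{proposition}
\begin{proof}
Reversing a long prefix if necessary, we may assume that $L$ precedes $R$. Let $\nu$ be the size of $R$. Renumber the rows so that the switch takes place at time 0, and name the letters of $R$ as in \eqref{e:wheel}. Then $\beta=0$ and $\gamma=1$. From row 1 on, $\gamma$ plays the role of 0 and $\alpha$ plays the role of 1. In $\vv$, the cells of $R$ begin as follows:
\[
\begin{array}{rl@{\qquad}rl}
\text{row }{-2}:&-1,\ \beta,\ -2,\ \gamma,\dots&\text{row }1:&\alpha,\ \gamma,\ 2,\ -1,\dots\\
\text{row }{-1}:&\beta,\ -1,\ \gamma,\ -2,\dots&\text{row }2:&\alpha,\ 2,\ \gamma,\ 3,\dots\\
\text{row }0:&\beta,\ \gamma,\ -1,\ 2,\dots&\text{row }3:&2,\ \alpha,\ 3,\ \gamma,\dots
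\end{array}
\]
We need the following property.
\begin{itemize}
\item[$(\star)$] A common factor of the cells of $R$ in rows $s\le0$ and $t\ge1$ that contains $\gamma$ has no letter at distance 2 from $\gamma$. Its length is at most $\min(3,t-s)$.
\end{itemize}
Indeed, such a factor contains neither $\alpha$ nor $\beta$. By \eqref{e:wheel}, a letter at distance 2 from $\gamma$ would belong both to $\{0,2\}$ and to $\{-1,1\}$. The cases $t-s\le2$ are read from the display.

Let $w$ be a forbidden repeat of $\vv$ with lag $m$. Call a letter of $w$ \emph{special} if it is $\alpha$, $\beta$ or $\gamma$, its first copy lies in a row $s\le0$, and its second copy lies in a row $t\ge1$. If $w$ has no special letter, it gives a repeat of $\uu$. We show that otherwise $|w|\le m$, contrary to \eqref{e:lag}.

\medskip\noindent\emph{Case 1: $w$ has a special $\alpha$ or $\beta$.}
The two copies of this letter lie in different blocks, so $d\nmid P$. Apart from special $\alpha$'s and $\beta$'s, each letter of $w$ lies in the same block in both copies. Two consecutive letters of the latter kind are not separated by a wall, because $d\nmid P$. A special $\alpha$ is not adjacent to a special $\beta$, since they would appear in opposite orders in the two copies. As there are at least three blocks, the letter before a special $\alpha$ or $\beta$ lies in $L$, and the letter after it lies in $R$. Therefore $w=w_1\xi w_2$, where $\xi\in\{\alpha,\beta\}$, and in both copies $w_1$ lies in $L$ and $w_2$ lies in $R$. The copies lie in rows $s\le0$ and $t=s+m\ge1$.

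By Item~3 of Lemma~\ref{l:wheel} and $(\star)$, we have $|w_2|\le3$. Similarly, $|w_1|\le2$ if $L$ is a wheel, and $|w_1|\le4$ if $L$ is the engine. So we may assume that $m\le7$. Reversing the order of the rows exchanges the roles of $\alpha$ and $\beta$, so we may also assume that $\xi=\alpha$. Then $w_2$ is a prefix of the cell of $R$ in row $s$, and this cell begins with $\beta$, $-1$, $-2$ or $-3$.

Suppose that $w_1$ is non-empty. Then $\alpha$ is first in $R$ in row $t$, so $t\le2$. The letter $\beta$ is last in $L$ in row 1 and, by admissibility, next to last in row 2. Hence $t=2$ and $|w_1|=1$. In row 2, $\alpha$ is followed by 2, so $w_2$ is empty. Thus $|w|=2\le m$.

Suppose that $w_1$ is empty and $|w|>m$. Then $m\le3$ and $w_2$ is non-empty. Since $w_2$ cannot begin with $\beta$, we get $s=-2$ and $t=1$. Now $w_2$ begins both with $-1$ and with $\gamma$, which is impossible.

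\medskip\noindent\emph{Case 2: all special letters are $\gamma$.}
Each letter of $w$ now lies in the same block in both copies. If $w$ crosses no wall, then $|w|\le m$ by $(\star)$. Otherwise $P=md$. By $(\star)$, a special $\gamma$ occupies one of the places $1,2,\nu-1,\nu$ of $R$, and $(s,t)\ne(0,1)$. Forwards from row 1 and backwards from row 0, the letter $\gamma$ travels from place 2 to the far end of $R$ before it turns back. Hence $m\ge2(\nu-3)+1\ge13$.

If $m$ is odd, then by $(\star)$ and Item~2 of Lemma~\ref{l:wheel}, $w$ contains no whole cell of a wheel, and at most three letters of any such cell. So $|w|\le3+5+3<m$.

If $m$ is even, then $2\nu\nmid m$, because $\gamma$ plays different roles in rows $s$ and $t$. By Item~1 of Lemma~\ref{l:wheel}, every letter of $w$ in $R$ is a special $\gamma$. There is only one such letter, since $\gamma$ cannot be last in $R$ in one row and first in the next. If $w$ avoids the other large wheel, then $|w|\le6$. If it meets that wheel, of size $\nu'$, then $|w|\le\nu'+9\le2\nu'\le m$.
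\end{proof}

We now choose the directing sequence. Fix $N_0$ with $\sum_{N\ge N_0}\varphi^{\lceil N^{1/3}\rceil}\le\varphi^4$. Apply Lemma~\ref{l:guess} to two families of guessers. The first consists of the guessers of Lemma~\ref{l:ahead} for $N=i\Lambda/2$, with $\ell=i+4$. The second consists of the guessers copying $z_{n-N}$ for $N\ge N_0$, with $\ell=\lceil N^{1/3}\rceil$. By \eqref{e:phi}, we obtain $\zz$ such that:
\begin{itemize}
\item[(i)] for each $i\ge1$, no $i+2$ factors of length $i\Lambda/2$ at consecutive positions are all neutral;
\item[(ii)] for each $N\ge N_0$, no factor of length $\lceil N^{1/3}\rceil$ occurs twice at distance $N$.
\end{itemize}
Both conditions concern factors only. Passing to a minimal subshift, we may therefore take $\zz$ recurrent.

The engine reads its steps from $\zz$, with one additional option. At a switch on the wall of the engine we may \emph{step back}, so that the next step reuses the symbol of $\zz$ just read. A set of switches is \emph{$T$-sparse} if any $k+1$ of them span a time of at least $Tk^2$.

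\begin{proposition}\label{p:sparse}
If $T$ is large enough, then every $T$-sparse set of switches, with any steps back, gives a threshold sequence.
\end{proposition}
\begin{proof}
Take a forbidden repeat with distance $P$, and shorten $w$ to length $\lfloor P/(d-1)\rfloor+1$. Both copies then lie within $P$ consecutive rows.

First we bound $P$ independently of $T\ge1$. These rows involve at most $\sqrt P+1$ switches. So $w$ has a factor $w'$ of length at least $\sqrt P/(3d)$ such that neither copy of $w'$ is interrupted by a switch. For large $P$ we have $|w'|\ge3d$, and then $w'$ determines which of its first $2d$ positions are fixed. The places of these fixed positions include both ends of each wheel and no inner place of a wheel. So the interior of the largest wheel is the unique longest cyclic interval of places avoiding them. It follows that $d\mid P$. The first place of that wheel is fixed in alternate rows, so $P=2Nd$ for an integer $N$.

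Consecutive cells of the engine determine its moves. Thus the copies of $w'$ give two occurrences in $\zz$ of a factor of length at least $\sqrt P/(6d^2)-2$. Their distance lies between $N-\sqrt P-1$ and $N$. This contradicts (ii) once $P$ exceeds a constant $P_0$ depending only on $d$ and $N_0$.

Let $T>P_0$. The rows under consideration then involve at most one switch. By Propositions~\ref{p:switch} and~\ref{p:lambda}, $P=i\Lambda d$ for some $i\ge1$. So $|w|>6id$, and $w$ contains $6i-1$ consecutive whole cells of the engine.

If there is a switch on the wall of the engine, the cells of the engine before and after it have different sets of letters. Each of our cells therefore lies on the same side of the switch as its second copy. As the cells are consecutive, this side is the same for all of them. So in every case, the steps between these cells and their copies are read from $\zz$ without stepping back. The $6i-1$ returns give $3i\ge i+2$ neutral factors of length $i\Lambda/2$ at consecutive positions, contrary to (i).
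\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sym} for $d\ge27$]
Suppose that a finite $T$-sparse set of switches has been placed before time $t_1$, and let $\tau$ be a permutation of the alphabet. We add finitely many switches after time $t_1$ so that rows $0,\dots,t_1$ reappear, renamed by $\tau$. Sparsity is preserved when we add one switch, or a translate of a finite sparse set, sufficiently late.

Call an even time $t$ \emph{good} if the part of $\zz$ still to be read at time $t$ begins with $z_0\cdots z_{t_1}$. By recurrence, there are infinitely many good times. With or without switches, two consecutive moves consist of $d-r$ transpositions, where $r$ is the number of blocks. In our layouts $d-r$ is odd. So for even $t$, the permutation taking row 0 to row $t$ has sign $(-1)^{t/2}$. A step back delays the later good times by 2. After at most one step back, this sign is therefore the sign of $\tau$ at infinitely many good times. At infinitely many of these, row $t$ is the image of row 0 under one and the same permutation $\rho$. Then $\tau\rho^{-1}$ is even.

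Continue the sequence without switches. Let $\Theta$ be the set of 3-cycles produced by the switches that are available in it at arbitrarily late times. Consider a wall between $L$ and $R$. By \eqref{e:wheel}, the pair $\{\beta,\gamma\}$ runs repeatedly through all pairs $\{a,a+1\}$ of letters of $R$. Also, each letter of $L$ serves as $\alpha$ infinitely often. For a wheel this follows from \eqref{e:wheel}. In the engine, step 0 sends letters along the places $3\to1\to2\to4\to5$, while step 1 sends them along $3\to4\to5$ and fixes places 1 and 2. By (ii), step 0 occurs infinitely often, so every letter reaches place 5 infinitely often.

Hence the supports of the 3-cycles in $\Theta$ form a connected hypergraph on the alphabet. Such a family generates the alternating group. As this group is finite, we can write $\tau\rho^{-1}=\theta_1\cdots\theta_k$ with $\theta_j\in\Theta$. Perform the corresponding switches in this order, far apart and without steps back. They rename all subsequent rows by $\theta_1\cdots\theta_k$. So there are arbitrarily late good times $t$ at which row $t$ is the image of row 0 under $\tau$. Starting at such a time, repeat the switches and steps back of the first $t_1$ moves. This produces the required copy.

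Repeat the procedure forever, with $t_1$ always beyond the part already constructed, and use each $\tau$ infinitely often. The resulting sequence is symmetric. It is a threshold sequence by Proposition~\ref{p:sparse}, and it is 3-balanced by Lemma~\ref{l:bal}.
\end{proof}

\subsection{Sequences over at most 26 letters}

For these alphabets we show that known threshold sequences are already symmetric.

Let $\vv$ be a sequence over $\{1,\dots,d\}$ in which any $d-1$ consecutive letters are distinct. Its \emph{Pansiot code} $\cc$ has $c_n=0$ if $v_n=v_{n+d-1}$, and $c_n=1$ otherwise. Define the homomorphism $\sigma:\{0,1\}^*\to S_d$ by $\sigma(0)=(1\,2\cdots d-1)$ and $\sigma(1)=(1\,2\cdots d)$. These two cycles generate $S_d$. If $g_n\in S_d$ maps $k$ to $v_{n+k-1}$ for all $k<d$, then $g_{n+1}=g_n\sigma(c_n)$. For $d\ge4$, the code of a threshold sequence is aperiodic and avoids $00$.

\begin{theorem}[\cite{Pan,Mou,MoCu,CuRa}]\label{t:known}
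For $4\le d\le26$ there is a threshold sequence whose code is either Sturmian, or a fixed point of a primitive morphism $h$ such that the pair $(\sigma(h(0)),\sigma(h(1)))$ is conjugate in $S_d$ to the pair $(\sigma(0),\sigma(1))$.
\end{theorem}

The Sturmian codes of \cite{MoCu} cover $12\le d\le14$. The morphisms, replaced by their squares if necessary, are given in \cite{Mou} for $5\le d\le11$ and in \cite{CuRa} for $15\le d\le26$. The latter paper also corrects the verification in \cite{Mou}. For $d=4$, Pansiot's morphism $h(0)=101101$, $h(1)=10$ has $\sigma(h(0))=(4\,1\,3)$ and $\sigma(h(1))=(4\,1\,3\,2)$.

\begin{proposition}\label{p:known}
Every sequence $\vv$ as in Theorem~\ref{t:known} is symmetric.
\end{proposition}
\begin{proof}
For every $\ell$ there are a morphism $\psi$ and a uniformly recurrent aperiodic binary sequence $\cc'$ avoiding $00$ such that:
\begin{itemize}
\item $\psi(\cc')$ has the same factors as $\cc$;
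\item $|\psi(0)|,|\psi(1)|>\ell$;
\item $\pi_0=\sigma(\psi(0))$ and $\pi_1=\sigma(\psi(1))$ generate $S_d$.
\end{itemize}
In the morphic case, take a power of $h$. In the Sturmian case, take a long initial product of the directive sequence \cite{JuPi}, composed with the exchange of letters if necessary. This product is an automorphism of the free group, which gives the third property.

We use the standard decomposition of a finite group extension. Let $X$ be the two-sided subshift of $\cc$, which is minimal. On $X\times S_d$ consider the homeomorphism that shifts $x$ and replaces $g$ by $g\sigma(x_0)$. Any minimal subset $Y$ projects onto $X$. Its left translates by $S_d$ are minimal, so they partition $X\times S_d$ into finitely many clopen sets. Let $F(x,g)$ be the translate containing $(x,g)$. It is invariant under the homeomorphism, and for some $\ell$ it depends only on $g$ and $x_{-\ell}\cdots x_\ell$.

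Take $\psi$ and $\cc'$ for this $\ell$. For $x$ in the subshift of $\cc'$, let $\psi(x_0)$ start at position 0 of $\psi(x)$. Then $F(\psi(x),g)$ depends only on $g$ and on $ab=x_{-1}x_0$. Denote it by $F_{ab}(g)$. By invariance,
\[
F_{ab}(g)=F_{bc}(g\pi_b)\quad\text{for every factor $abc$ of }\cc'.
\]
Being aperiodic, $\cc'$ contains $011$, $110$, $101$, and at least one of $010$ and $111$. The relations for $011$ and $110$, together with the relation for either $010$ or $111$, give $F_{01}=F_{10}=F_{11}$. This common function is invariant under right multiplication by $\pi_0$ and $\pi_1$, so it is constant. Every translate of $Y$ meets every fibre $\{x\}\times S_d$. Hence $Y=X\times S_d$, and all forward orbits are dense.

A factor $w$ of $\vv$ at position $n$ is determined by $g_n$ and $c_n\cdots c_{n+|w|}$. By density, for each $\tau\in S_d$ the same code word occurs at a position $n'$ with $g_{n'}=\tau g_n$. So $\tau(w)$ is a factor of $\vv$.
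\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sym} for $d\le26$]
For $d\ge4$ use Proposition~\ref{p:known}. For $d=2$ and $d=3$, the Thue--Morse sequence and the Arshon sequence are symmetric threshold sequences; see \cite[Section~5]{DPOS}.
\end{proof}

\section{Conclusion and Open Problems}

Symmetry does not raise the minimal critical exponent on any alphabet, and 2-balance does not raise it for $d\ge9$. For $d\ge20$, the two conditions together force the same lower bound $\frac{d-1}{d-2}$ as balance does. We close with three questions.
\begin{itemize}
\item The Thue--Morse and Arshon sequences are concatenations of rows, so they are 2-balanced by Lemma~\ref{l:bal}. Are there 2-balanced threshold sequences for $4\le d\le8$?
\item Is the bound of Theorem~\ref{t:lower} attained?
\item What is the least $d_0$ such that blocks of at most five letters suffice for all $d\ge d_0$? We have not optimized the value 1023.
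\end{itemize}

\end{document}
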